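\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\allowdisplaybreaks

\title{Optimal Random-Order Contention Resolution for\\ Vertex-Arrival Matching in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contention resolution for matchings in a general graph whose vertices arrive in uniformly random order.
Fu et al.\ (ICALP 2021) gave an $8/15\approx0.533$-selectable scheme and proved that no scheme exceeds $(1+\e^{-2})/2\approx0.5677$.
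MacRury and Ma (STOC 2024) matched this upper bound on bipartite graphs, and obtained $0.535$ on general graphs.
We close the gap: the \textsf{Delayed Greedy} algorithm is $(1+\e^{-2})/2$-selectable on every graph, and it can be implemented in polynomial time with an arbitrarily small loss.
The same ratio follows for prophet secretary matching, edge-weighted query-commit matching and price-of-information matching on general graphs.
\end{abstract}

\section{Introduction}

Online contention resolution schemes, introduced by Feldman, Svensson and Zenklusen~\cite{FSZ}, are a standard way to round fractional solutions under uncertainty.
In the case of matchings, a graph and a fractional matching $\boldsymbol x$ are known, and each edge $e$ turns out to be \emph{active} with probability $x_e$.
The scheme discovers the active edges over time and must accept or reject each one on the spot, while keeping the accepted edges disjoint.
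It is \emph{$c$-selectable} if every edge $e$ is accepted with probability at least $c\,x_e$.

The vertex-arrival version is due to Ezra et al.~\cite{EFGT}.
Here each arriving vertex brings at most one active edge, which leads to an earlier vertex.
They showed that the optimal selectability is $1/2$ when the order is adversarial.
For a uniformly random order, Fu et al.~\cite{Fu} designed an $8/15$-selectable scheme.
They also proved, using large complete graphs, that no scheme has selectability above
\[
c^*=\frac{1+\e^{-2}}2\approx0.5677 .
\]

MacRury and Ma~\cite{MM} then showed that $c^*$ is the optimal selectability on bipartite graphs, and that it is approached as the length of the shortest odd cycle grows.
Their scheme guarantees $0.563$ on triangle-free graphs, but only $0.450$ when triangles are present.
With a different scheme they reached $0.535$ on general graphs, which to our knowledge is the best bound so far.
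It has remained open whether short odd cycles really make the problem harder.

\subsection{Our Contribution}

We show that they do not.
The \textsf{Delayed Greedy} algorithm gives each edge a release time in advance.
It rejects an edge that shows up before its release time, and is greedy otherwise.

\begin{theorem}\label{thm:main}
For every graph and every fractional matching $\boldsymbol x$, there are release times with which \textsf{Delayed Greedy} matches each edge $e$ with probability exactly $c^*x_e$ under random-order vertex arrivals.
\end{theorem}

\begin{theorem}\label{thm:poly}
For every $\varepsilon\in(0,1)$, there is a $(c^*-\varepsilon)$-selectable scheme for general graphs under random-order vertex arrivals that runs in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

Known reductions, recalled in Section~\ref{sec:prelim}, give the following improvement on the ratios of $0.535$ in~\cite{MM}.

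\begin{corollary}\label{cor:apps}
On general graphs, there is a $c^*$-competitive algorithm for prophet secretary matching with vertex arrivals.
There are also $c^*$-approximate policies for edge-weighted query-commit matching and for price-of-information matching.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} is optimal by the upper bound of~\cite{Fu}.
We do not claim that the ratios in Corollary~\ref{cor:apps} are optimal.
\end{remark}

Our starting point is the work of Feng, Qiu, Wu and Zhou~\cite{FQWZ} on edge-weighted online stochastic matching, which builds on that of Yan~\cite{Yan}.
They use a time-dependent \emph{activation function} to hold back those edges that can catch up later, so that the other edges find their endpoints unmatched more often.
They control the resulting correlations by treating the random decisions as part of independent arrivals and coupling two executions.
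We carry both steps over to contention resolution.

\medskip\noindent
\textbf{Technical Contribution 1: Paying for Odd Cycles with Delay.}
An edge $uv$ is harmed by paths of even length between $u$ and $v$.
The main part of the harm is proportional to $\sum_wx_{uw}x_{vw}$, which is at most $\frac12\sum_w(x_{uw}^2+x_{vw}^2)$.
On the other hand, an edge of value $x$ can postpone an amount of order $x^2$ of its matching probability and recover it later.
Thus the edges around $u$ and $v$ can supply a benefit of the same order as the harm, without losing anything in the end.

\smallskip\noindent
\textbf{Technical Contribution 2: Local Charging of Correlations.}
A harmed edge has to be matched early, and this harms its own neighbors in turn.
A tight ratio leaves no room for an uncompensated loss of this kind.
We therefore keep the edge values in every correlation bound, and charge the total effect at a vertex $u$ to the same quantity $\sum_wx_{uw}^2$.
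This gives each edge an explicit schedule that it can follow as long as no edge runs ahead of its own.
A fixed-point argument then produces the release times.

\subsection{Other Related Works}

The closest work is~\cite{MM}.
From it we take the continuous-time formulation, the curve $m$ of Section~\ref{sec:warmup}, the observation that only even paths cause harm, and the use of simulation to follow a prescribed matching rate.
Exact selection appears earlier in~\cite{EFGT}.
Attenuating elements of large value is a familiar device; see Lee and Singla~\cite{LS}.
Chen et al.~\cite{CHLT} use a $0$--$1$ activation function for the largest edge at each vertex in one-sided prophet secretary matching.
When edges rather than vertices arrive in random order, MacRury, Ma and Grammel~\cite{MMG} gave a $0.474$-selectable scheme and an upper bound of $1/2$.
For edge-weighted query-commit matching on bipartite graphs, Peng and Tang~\cite{PT} recently obtained the ratio $0.698$.

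\section{Preliminaries}\label{sec:prelim}

An instance consists of a set $V$ of $n$ vertices and a symmetric non-negative matrix $X=(x_{uv})$ with zero diagonal and row sums at most $1$.
We regard every pair of vertices as an edge, possibly of value $0$.
We write $z^+=\max\{z,0\}$ and $S+v=S\cup\{v\}$.

\paragraph{Continuous Arrival Model.}
Each vertex $v$ has an arrival time $Y_v$, uniform on $[0,1]$, and a \emph{choice} $C_v\in V\cup\{\bot\}$ with $\Pr{C_v=u}=x_{uv}$.
All these variables are independent.
An edge is active if its later endpoint chooses the earlier one, and this is revealed when the later endpoint arrives.
A scheme that sees only a random order can generate the arrival times by sorting $n$ uniform samples.

\paragraph{Applications.}
In prophet secretary matching, edge weights are independent with known distributions.
The vertices arrive in random order, and each reveals its weights to the earlier ones.
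In query-commit matching, weighted edges exist independently with known probabilities, and a queried edge must be taken if it exists.
In price-of-information matching, one pays to inspect independent edge weights, and maximizes the weight of a matching of inspected edges minus the payments.
A $c$-selectable scheme for all instances of our model yields a $c$-competitive algorithm for the first problem~\cite{EFGT}, and $c$-approximate policies for the other two~\cite{Fu}.
Hence Theorem~\ref{thm:main} implies Corollary~\ref{cor:apps}.

\paragraph{Activation Functions.}
Fix a measurable function $f_e:[0,1]\to[0,1]$ for each edge $e$, and give each vertex an independent uniform variable $\xi_v\in[0,1)$.
We say that $v$ \emph{proposes} to $u$ if
\[
C_v=u,\qquad Y_u<Y_v,\qquad \xi_v<f_{uv}(Y_v).
\]
The edge $uv$ is then matched at time $Y_v$, provided that $u$ is still unmatched.
Like the extended types of~\cite{FQWZ}, the proposals do not depend on the current matching.
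A vertex is \emph{waiting} if it has arrived and is unmatched.

For $S\subseteq V$, the \emph{execution without $S$} uses the same functions and random variables, but ignores the vertices of $S$ and all proposals to them.
Let $\M^S(t)$ be its matching at time $t$, and let $p_u^S(t)\le t$ be the probability that $u$ is waiting in it at time $t$.
For distinct $u,v\notin S$, define
\[
r^S_{uv}(t)=p_u^{S+v}(t)+p_v^{S+u}(t),\qquad
N^S_{uv}(t)=\int_0^tf_{uv}(s)\,r^S_{uv}(s)\,ds .
\]
We omit the superscript when $S=\varnothing$, and write $w$ for $\{w\}$.

\begin{lemma}[Analysis Framework]\label{lem:frame}
For all distinct $u,v\notin S$,
\[
\Pr{uv\in\M^S(t)}=x_{uv}N_{uv}^S(t),\qquad
p_u^S(t)=t-\sum_{w\notin S+u}x_{uw}N^S_{uw}(t).
\]
In particular, the scheme is $c$-selectable if $N_e(1)\ge c$ for every edge $e$.
\end{lemma}
\begin{proof}
Condition on $Y_v=s$.
Before time $s$, the execution without $S$ agrees with the one without $S+v$, which is independent of $(Y_v,C_v,\xi_v)$.
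So $v$ is matched to $u$ on arrival with probability $x_{uv}f_{uv}(s)p_u^{S+v}(s)$.
Adding the symmetric term and integrating gives the first identity.
The second holds because $u$ has arrived with probability $t$ and is matched at most once.
\end{proof}

\section{Exact Selection on Bipartite Graphs}\label{sec:warmup}

We begin by recalling the argument of MacRury and Ma~\cite{MM}. Let
\[
m(t)=t-\frac{1-\e^{-2t}}2,\qquad A(t)=\int_0^tm(s)\,ds=\frac{t^2-m(t)}2 .
\]
Then $m'=2t-2m$ and $m(1)=c^*$.
If $u$ and $v$ lie on opposite sides of a bipartite graph, removing $v$ can only help $u$ stay unmatched, so $p_u^v\ge p_u$.
If moreover $N_e(t)\le m(t)$ for all edges, Lemma~\ref{lem:frame} gives $r_{uv}(t)\ge2t-2m(t)=m'(t)$.
The choice $f_e=m'/r_e$ is therefore feasible, and it keeps $N_e=m$ throughout.

In a general graph, $p_u^v\ge p_u$ can fail.
The vertex $v$ may take a common neighbor that would otherwise be matched to $u$.
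We will instead let each edge follow its own perturbation of $m$.

We record some facts for later use.
The function $m$ is increasing and convex, and $m'$ is concave with $m'(0)=0$.
Hence $m(t)/t^2$ and $A(t)/t^3$ are non-increasing, and
\begin{equation}\label{eq:basic}
0.567\,t^2\le m(t)\le t^2,\qquad 0.216\,t^3\le A(t)\le t^3/3\qquad(0\le t\le1).
\end{equation}

\section{Delayed Greedy Algorithm}\label{sec:alg}

In this section we analyze the algorithm in terms of an auxiliary function $q$, and collect the conditions that $q$ must satisfy.
We exhibit such a function in Section~\ref{sec:design}.

\subsection{The Algorithm}

\textsf{Delayed Greedy} (Algorithm~\ref{alg}) is the scheme with activation functions $f_e(t)=\mathbf 1[t\ge\theta_e]$.

\begin{algorithm}[ht]
\caption{Delayed Greedy}\label{alg}
\KwIn{An instance $X$ and release times $\theta_e\in[\sqrt{x_e}/2,\,1]$.}
$\M\gets\varnothing$\;
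\For{each vertex $v$, in order of arrival}{
\If{$v$ brings an active edge $uv$, $u$ is unmatched, and $Y_v\ge\theta_{uv}$}{$\M\gets\M\cup\{uv\}$\;}}
\Return{$\M$}
\end{algorithm}

Our analysis covers all activation functions that are \emph{admissible}, meaning that $f_e(t)=0$ for $t<\sqrt{x_e}/2$.
We assume admissibility throughout this section.
Since $r_e^S(t)\le2t$, it implies that for every $S$ disjoint from $e$,
\begin{equation}\label{eq:psi}
x_eN_e^S(t)\le\psi(x_e,t),\qquad\text{where}\quad\psi(y,t)=y\,(t^2-y/4)^+\le\min\{yt^2,\,t^4\}.
\end{equation}

\subsection{Even Walks}

For distinct $u,v$ and $k\ge2$, let $T_k(u,v)$ be the total weight of the walks with $k$ edges from $u$ to $v$ whose internal vertices avoid $u$ and $v$.
The weight of a walk is the product of its edge values.

Whenever an edge $e=uv$ is fixed, we use the abbreviations
\[
x=x_{uv},\qquad a_w=x_{uw},\qquad b_w=x_{vw},\qquad \tau=T_2(u,v)=\sum_wa_wb_w ,
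\]
and sums over $w$ range over $V\setminus\{u,v\}$.
Note that $\sum_wa_w\le1-x$, $\sum_wb_w\le1-x$ and $a_w+b_w\le1$.

\begin{definition}[Exposure]
The \emph{exposure} of an edge $uv$ is
\[
\kappa_{uv}=\frac{12}{13}\,T_2(u,v)+\sum_{k\ge4\text{ even}}\frac{9}{(k+1)!}\,T_k(u,v).
\]
\end{definition}

\begin{lemma}\label{lem:walk}
For every edge $uv$,
\begin{align}
\kappa_{uv}&\le\min\Big\{\frac{1-x}2,\ \frac12\sum_w(a_w^2+b_w^2)\Big\},\label{eq:ind}\\
\sum_wa_w\kappa_{uw}&\le\sum_wa_w^2(1-a_w)+\frac{x^2(1-x)}2.\label{eq:agg}
\end{align}
\end{lemma}
\begin{proof}
The coefficients in the definition sum to $\frac{12}{13}+9(\sinh1-\frac76)<1$.
So it is enough to prove both bounds with $T_k$ in place of $\kappa$, for each even $k\ge2$.

Let $W$ be the $(k-2)$-th power of the restriction of $X$ to $V\setminus\{u,v\}$.
Its eigenvalues lie in $[0,1]$, because $k$ is even. Hence
\[
T_k(u,v)=a^\top Wb\le\tfrac14(a+b)^\top W(a+b)\le\tfrac14\sum_w(a_w+b_w)^2 .
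\]
Now \eqref{eq:ind} follows from $(a_w+b_w)^2\le\min\{a_w+b_w,\ 2a_w^2+2b_w^2\}$.

Next, let $W'$ be the $(k-1)$-th power of the restriction of $X$ to $V\setminus\{u\}$.
It is symmetric and non-negative, and its row $z$ sums to at most $1-x_{uz}$.
Using $x_{uw}x_{uz}\le(x_{uw}^2+x_{uz}^2)/2$, we get
\[
\sum_wa_wT_k(u,w)\le\sum_w\sum_{z\ne u}x_{uw}W'_{wz}x_{uz}
\le\frac12\sum_wa_w^2(1-a_w)+\frac12\sum_{z\ne u}x_{uz}^2(1-x_{uz}).
\]
This is the right-hand side of \eqref{eq:agg}.
\end{proof}

\subsection{The Effect of an Absent Vertex}

Fix $S$ and $v\notin S$.
Call the execution without $S$ the \emph{first} execution, and the one without $S+v$ the \emph{second}.
We define a sequence of distinct vertices, starting from $v_0=v$ and $t_0=0$.
\begin{itemize}
\item If $v$ is matched in the first execution, let $v_1$ be its partner and $t_1$ the time of the match.
\item For $i\ge1$, let $v_{i+1}$ be the first vertex outside $S$ that proposes to $v_i$ after time $t_i$, if there is one. Let $t_{i+1}$ be its arrival time.
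\end{itemize}
The \emph{chain at time $t$} consists of those $v_i$ with $t_i\le t$.

\begin{claim}\label{cl:chain}
Suppose that the chain at time $t$ is $(v_0,\dots,v_k)$.
At time $t$, each vertex other than $v$ and $v_k$ waits in both executions or in neither.
If $k$ is odd, then $v_k$ waits in the second execution but not in the first.
If $k\ge2$ is even, the reverse holds.
\end{claim}
\begin{proof}
The two matchings agree until $v$ is matched.
At time $t_1$, either $v_1$ was already waiting in both executions, or it has just arrived and chosen $v$.
In both cases it is waiting in the second execution.

Now suppose that the chain ends at $v_i$ with $i\ge1$, and a vertex $z$ arrives.
If $z$ does not propose to $v_i$, it has the same outcome in both executions; in particular, a proposal to $v$ succeeds in neither.
Otherwise $z=v_{i+1}$.
It is matched to $v_i$ in the execution where $v_i$ waits, and it starts waiting in the other one.
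\end{proof}

\begin{lemma}\label{lem:infl}
For distinct $u,v\notin S$,
\begin{equation}\label{eq:up}
p_u^{S+v}(t)-p_u^S(t)\le\psi(x,t)+\sum_{k\ge3\text{ odd}}\frac{2t^{k+1}}{(k+1)!}T_k(u,v).
\end{equation}
Moreover,
\begin{align}
p_u^v(t)-p_u(t)\ge{}&xN_{uv}(t)-\sum_wxa_w\int_0^tN^w_{uv}(s)\,ds-\sum_wa_wb_w\int_0^tN^u_{vw}(s)\,ds\notag\\
&-\sum_{k\ge4\text{ even}}\frac{2t^{k+1}}{(k+1)!}T_k(u,v).\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
Let $\pi_k$ be the probability that the chain at time $t$ has $k$ edges and ends at $u$.
By Claim~\ref{cl:chain},
\[
p_u^{S+v}(t)-p_u^S(t)=\sum_{k\text{ odd}}\pi_k-\sum_{k\text{ even}}\pi_k .
\]
We estimate the probability that the chain at time $t$ \emph{begins} with a given sequence.
\begin{enumerate}
\item For $(v,u)$, it equals $x_{uv}N^S_{uv}(t)$ by Lemma~\ref{lem:frame}.
\item For $(v,w,z)$, it is at most $x_{vw}x_{wz}\int_0^tN^{S+z}_{vw}(s)\,ds$.
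Indeed, given $Y_z=s\le t$, we need both $C_z=w$ and $vw\in\M^{S+z}(s)$, and these events are independent.
\item For $(v_0,\dots,v_k)$, it is at most $\frac{2t^{k+1}}{(k+1)!}\prod_{i=1}^kx_{v_{i-1}v_i}$.
Indeed, these vertices must all arrive by time $t$ in the listed order, except that $v_0$ and $v_1$ may be swapped.
Also, the later endpoint of each of the $k$ edges must choose the earlier one, and these later endpoints are distinct.
\end{enumerate}
For \eqref{eq:up}, drop the even terms and apply items 1 and 3 together with \eqref{eq:psi}.
For \eqref{eq:low}, take $S=\varnothing$ and drop the odd terms other than $\pi_1$.
The term $\pi_1$ is the probability of beginning with $(v,u)$, minus the sum over $w$ of the probability of beginning with $(v,u,w)$.
Bound these subtracted terms and $\pi_2$ by item 2, and the remaining even terms by item 3.
\end{proof}

The bound \eqref{eq:low} involves executions in which a vertex is absent.
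We compare them with the real execution by a second use of the coupling.
Let
\[
\Psi(y,t)=\int_0^t\!\!\int_0^s\psi(y,s')\,ds'\,ds\le\min\Big\{\frac{yt^4}{12},\ \frac{t^6}{30}\Big\}.
\]

\begin{lemma}\label{lem:del}
For all distinct $u,v,w$,
\[
\int_0^tN^w_{uv}(s)\,ds\le\int_0^tN_{uv}(s)\,ds+\Psi(x_{uw},t)+\Psi(x_{vw},t)+\frac{t^6}{330}.
\]
\end{lemma}
\begin{proof}
We have $r^w_{uv}-r_{uv}=(p_u^{\{v,w\}}-p_u^v)+(p_v^{\{u,w\}}-p_v^u)$.
Apply \eqref{eq:up} to both differences.
The rows of $X^k$ sum to at most $1$, so $T_k(w,u)+T_k(w,v)\le1$.
Also $\sum_{k\ge3\text{ odd}}2/(k+1)!=2\cosh1-3<1/11$. Therefore
\[
r^w_{uv}(t)-r_{uv}(t)\le\psi(x_{uw},t)+\psi(x_{vw},t)+t^4/11 .
\]
The same bound holds after multiplying the left side by $f_{uv}(t)\in[0,1]$.
Integrating twice proves the lemma.
\end{proof}

\subsection{Lower Bounding \texorpdfstring{$r_e(t)$}{the Matching Rate}}

Let $q$ be a continuous non-negative function on $[0,1]$, and let $Q(t)=\int_0^tq(s)\,ds$. Define
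\begin{align*}
\beta(t)&=A(t)+\frac{t^6}{27},&
H(t)&=2\int_t^1\big(m(s)-\beta(s)\big)\,ds,\\
\alpha(t)&=\frac{13}{12}A(t)+\frac{t^6}{300}+\frac23Q(t),&
Z(t)&=\int_0^t\min\{m(s),H(s)\}\,ds .
\end{align*}
By \eqref{eq:basic} we have $\beta\le m$, so $H$ is non-negative and non-increasing.

\begin{definition}[Schedule]
The \emph{schedule} of an edge $e$ is
\[
U_e(t)=\big(m(t)-x_eH(t)\big)^++\kappa_e\,q(t).
\]
\end{definition}

Thus $H$ holds back edges of large value, while $q$ lets exposed edges move ahead.
The net benefit that an edge of value $y\in(0,1]$ brings to its endpoints will be measured by $y^2D(y,t)$, where
\[
D(y,t)=\min\{H(t),\,m(t)/y\}-(1-y)\,q(t).
\]
We read $y^2D(y,t)$ as $0$ when $y=0$.
Our first condition on $q$ is that, on $[0,1]$,
\begin{equation}
F_1:=2\beta+2Z-q-2Q-\frac{5t^4}{12}\ge0,\qquad
F_2:=Z+\frac Q2-\frac{7t^4}{60}\ge0.\tag{C1}\label{C1}
\end{equation}

\begin{lemma}\label{lem:rate}
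Assume \eqref{C1}, and suppose that $N_{e'}\le U_{e'}$ on $[0,1]$ for every edge $e'$.
Then for every edge $e=uv$ and every $t$,
\[
r_e(t)\ge R_e(t):=m'(t)+2x\big(m(t)-\beta(t)\big)+\sum_w\big(a_w^2D(a_w,t)+b_w^2D(b_w,t)\big)-2\kappa_e\alpha(t).
\]
\end{lemma}
\begin{proof}
We suppress the argument $t$, and put $\kappa=\kappa_e$ and $\rho=\sum_wa_wb_w(a_w+b_w)$.
Lemma~\ref{lem:frame} gives $p_u+xN_{uv}=t-\sum_wa_wN_{uw}$.
Adding \eqref{eq:low} to its symmetric version, we obtain
\begin{equation}\label{eq:start}
r_e\ge2t-\sum_w(a_wN_{uw}+b_wN_{vw})-L_1-L_2-L_3,
\end{equation}
where
\begin{gather*}
L_1=x\sum_w(a_w+b_w)\int_0^tN^w_{uv},\qquad
L_2=\sum_wa_wb_w\int_0^t\big(N^v_{uw}+N^u_{vw}\big),\\
L_3=\sum_{k\ge4\text{ even}}\frac{4t^{k+1}}{(k+1)!}T_k(u,v).
\end{gather*}

\emph{The adjacent edges.}
Since $U_{uw}=m-\min\{m,a_wH\}+\kappa_{uw}q$, inequality \eqref{eq:agg} gives
\[
\sum_wa_wN_{uw}\le(1-x)m-\sum_wa_w^2D(a_w)+\tfrac12x^2(1-x)q .
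\]
The analogous bound holds at $v$.
Substitute both into \eqref{eq:start} and use $2t-2m=m'$.
The lemma is then reduced to the inequality
\begin{equation}\label{eq:goal}
x^2(1-x)q+L_1+L_2+L_3\le2x\beta+2\kappa\alpha .
\end{equation}

\emph{The three losses.}
For $y\in[0,1]$ we have $\min\{m,yH\}\ge y\min\{m,H\}$.
Hence every edge $e'$ satisfies
\[
\int_0^tN_{e'}\le A-x_{e'}Z+\kappa_{e'}Q ,
\]
and the right side is non-negative.
We combine this with Lemma~\ref{lem:del}.
For $L_1$, we also use
\[
(a_w+b_w)\big(\Psi(a_w)+\Psi(b_w)\big)\le(a_w+b_w)\frac{t^6}{30}+a_wb_w\frac{t^4}6
\]
and $\frac1{30}+\frac1{330}<\frac1{27}$. This yields
\begin{equation}\label{eq:L1}
L_1\le2x(1-x)(\beta-xZ+\kappa Q)+x\tau\frac{t^4}6 .
\end{equation}
For $L_2$, we use $\Psi(y)\le yt^4/12$, and $\kappa_{uw}+\kappa_{vw}\le1-(a_w+b_w)/2$ from \eqref{eq:ind}:
\begin{align}
L_2&\le\sum_wa_wb_w\Big(2A+Q-(a_w+b_w)\Big(Z+\frac Q2\Big)+(a_w+b_w+2x)\frac{t^4}{12}+\frac{t^6}{165}\Big)\notag\\
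&=\tau\Big(2A+Q+\frac{t^6}{165}\Big)-\rho\Big(Z+\frac Q2-\frac{t^4}{12}\Big)+x\tau\frac{t^4}6 .\label{eq:L2}
\end{align}
Finally, $L_3\le\frac49t^5(\kappa-\frac{12}{13}\tau)$, and $\frac49t^5\le\frac{13}6A$ by \eqref{eq:basic}. Therefore
\begin{equation}\label{eq:L3}
\tau\Big(2A+Q+\frac{t^6}{165}\Big)+L_3\le\frac{13}{12}\kappa\Big(2A+Q+\frac{t^6}{165}\Big)\le2\kappa\alpha-\frac{\kappa Q}4 .
\end{equation}

\emph{The mixed terms.}
Multiply $xa_w\le\frac54x^2+\frac15a_w^2$ by $b_w$, average with the symmetric inequality, and sum over $w$.
This gives the first bound below; the second uses $\kappa\le1/2$:
\[
x\tau\le\frac54x^2(1-x)+\frac\rho{10},\qquad
x\kappa\le x^2+\frac{\kappa^2}4\le x^2+\frac\kappa8 .
\]
Also $2x(1-x)\beta\le2x\beta-2x^2(1-x)\beta$.
Inserting these three bounds into \eqref{eq:L1} and \eqref{eq:L2}, and then applying \eqref{eq:L3}, we get
\[
x^2(1-x)q+L_1+L_2+L_3\le2x\beta+2\kappa\alpha-x^2(1-x)F_1-\rho F_2 .
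\]
Now \eqref{C1} implies \eqref{eq:goal}.
\end{proof}

\subsection{Putting Things Together}

The function $R_e$ depends on the instance and on $q$, but not on the activation functions.
We want it to be large enough that an edge can stay below its schedule and still reach $c^*$.
This needs two more conditions:
\begin{align}
\int_t^1D(y,s)\,ds&\ge\Big(\int_t^1\alpha(s)\,ds-\frac{q(t)}2\Big)^+
&&\text{for }y\in(0,1],\ t\in[0,1];\tag{C2}\label{C2}\\
m(t)+\frac{1-4t^2}2\,q(t)&\le4t^2H(t)&&\text{for }t\in[0,\tfrac12].\tag{C3}\label{C3}
\end{align}

\begin{lemma}\label{lem:catch}
Assume \eqref{C2} and \eqref{C3}. For every edge $e$ and every $t$,
\[
c^*-\int_t^1R_e(s)\,ds\le U_e(t),\qquad\text{and}\qquad\int_{\sqrt{x_e}/2}^1R_e(s)\,ds\ge c^*.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ind}, $\sum_w(a_w^2+b_w^2)\ge2\kappa_e$.
So by \eqref{C2}, the sum over $w$ in $R_e$ has integral at least $2\kappa_e\int_t^1\alpha-\kappa_eq(t)$ over $[t,1]$.
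It follows that
\[
c^*-\int_t^1R_e(s)\,ds\le m(t)-x_eH(t)+\kappa_eq(t)\le U_e(t).
\]
At $t=\sqrt{x_e}/2$ we have $x_e=4t^2$ and $\kappa_e\le(1-4t^2)/2$.
The middle expression is then non-positive by \eqref{C3}.
\end{proof}

\begin{lemma}\label{lem:fixed}
If some $q$ satisfies \eqref{C1}--\eqref{C3}, then there are release times with which \textsf{Delayed Greedy} has $N_e(1)=c^*$ for every edge $e$.
\end{lemma}
\begin{proof}
For $\boldsymbol\theta$ in the box $\prod_e[\sqrt{x_e}/2,1]$, let
\[
\Phi_e(\boldsymbol\theta)=\int_{\theta_e}^1\max\{r_e(s),R_e(s)\}\,ds-c^*,
\]
where $r_e$ is computed with the release times $\boldsymbol\theta$.
Moving one release time by $\delta$ affects an execution only if some vertex arrives in an interval of length $\delta$, which has probability at most $n\delta$.
Hence $\Phi_e$ is continuous.
It is non-negative on the face $\theta_e=\sqrt{x_e}/2$ by Lemma~\ref{lem:catch}, and negative on the face $\theta_e=1$.

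The Poincar\'e--Miranda theorem says that $d$ continuous functions on a $d$-dimensional box have a common zero if, for each $i$, the $i$-th function is non-negative on one of the two faces orthogonal to the $i$-th axis and non-positive on the other.
Let $\boldsymbol\theta$ be a common zero of the functions $\Phi_e$.

For $t<\theta_e$ we have $N_e(t)=0\le U_e(t)$.
For $t\ge\theta_e$, Lemma~\ref{lem:catch} gives
\[
N_e(t)\le\int_{\theta_e}^t\max\{r_e,R_e\}=c^*-\int_t^1\max\{r_e,R_e\}\le U_e(t).
\]
Thus Lemma~\ref{lem:rate} applies, and $r_e\ge R_e$ for every edge.
Consequently $N_e(1)=\Phi_e(\boldsymbol\theta)+c^*=c^*$.
\end{proof}

\section{Design of the Schedule}\label{sec:design}

We now fix
\[
q(t)=0.8\,(t-0.3)^+\,(1-t).
\]
We first verify the three conditions, and then turn the schedule into an efficient scheme.

\subsection{Verifying the Conditions}

Direct integration gives
\begin{align*}
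Q(t)&=\tfrac7{25}(t-0.3)^2-\tfrac4{15}(t-0.3)^3\qquad(t\ge0.3),\\
H(t)&=3\big(A(1)-A(t)\big)-\tfrac13(1-t^3)-\tfrac2{189}(1-t^7),\\
\int_0^tH(s)\,ds&=H(0)\,t-\tfrac12t^3+\tfrac32A(t)+\tfrac1{12}t^4+\tfrac1{756}t^8 .
\end{align*}
The increasing function $m-H$ vanishes at a unique point $t^*\in(0.564,0.565)$.
So $Z=A$ on $[0,t^*]$, and $Z(t)=A(t^*)+\int_{t^*}^tH$ afterwards.
On $[0.3,1]$ we have $q'(t)=0.8(1.3-2t)$, and there we define
\[
F_3=H-q-\alpha-q'/2 .
\]
Table~\ref{tab} evaluates these closed forms at eight points.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$t$&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1\\\hline
$m$&.0744&.1247&.1839&.2506&.3233&.4009&.4826&.5677\\
$H$&.2902&.2729&.2472&.2128&.1697&.1189&.0616&0\\
$Z$&.0078&.0177&.0330&.0540&.0732&.0877&.0968&.0999\\
$Q$&0&.0025&.0091&.0180&.0277&.0367&.0432&.0457\\
$\alpha$&.0084&.0208&.0419&.0714&.1092&.1548&.2079&.2680\\\hline
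$F_1$&.0279&.0072&.0091&.0349&.0704&.1099&.1525&.1981\\
$F_2$&.0069&.0159&.0303&.0479&.0591&.0583&.0418&.0061\\
$F_3$&.0017&.0041&.0054&.0054&.0046&.0041&.0057&.0120
\end{tabular}
\caption{Each entry is accurate to within $10^{-4}$.}\label{tab}
\end{table}

\begin{claim}\label{cl:num}
On $[0.3,1]$, the functions $F_1$, $F_2$, $F_3$ and $H-q$ are non-negative.
\end{claim}
\begin{proof}
Suppose that $F'$ is Lipschitz and that $F''\le C$ almost everywhere, with $C\ge0$.
On an interval of length $0.1$, the function $F$ is then at least its smaller endpoint value minus $C/800$.
By Table~\ref{tab}, it is enough to show that $F_1''\le4.5$, $F_2''\le1$ and $F_3''\le0.9$.

Before $t^*$ we have $Z''=m'\le0.7$ and $0\le q'\le0.56$.
After $t^*$ we have $Z''\le0$, $m'\le0.865$ and $|q'|\le0.56$.
In both ranges,
\begin{align*}
F_1''&=2m'+2Z''+1.6-2q'+\tfrac{20}9t^4-5t^2\le4.5,\\
F_2''&=Z''+\tfrac12q'-\tfrac75t^2\le1 .
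\end{align*}
Since $H''=-2m'+2m+\frac49t^5$, we also have
\[
F_3''\le1.6-\tfrac{37}{12}m'+2m+\tfrac49t^5-\tfrac23q' .
\]
The right side is convex.
It is negative at $t=0.3$ and less than $0.89$ at $t=1$, so $F_3''\le0.9$.

Finally, $(H-q)''\ge1.6-2\big(m'(1)-m(0.3)\big)>0$.
At $t=1$, the convex function $H-q$ is zero and has derivative $0.56-2\big(m(1)-\beta(1)\big)<0$.
It is therefore non-negative on $[0.3,1]$.
\end{proof}

\begin{lemma}\label{lem:verify}
The function $q$ satisfies \eqref{C1}, \eqref{C2} and \eqref{C3}.
\end{lemma}
\begin{proof}
\emph{Condition \eqref{C1}.}
Claim~\ref{cl:num} covers $[0.3,1]$.
On $[0,0.3]$ we have $q=Q=0$ and $\beta\ge Z=A\ge0.216\,t^3\ge0.72\,t^4$, which gives both inequalities.

\emph{Condition \eqref{C2}.}
Fix $y\in(0,1]$, and write
\[
D(y,\cdot)=H-q+d,\qquad d=yq-(H-m/y)^+ .
\]
First let $t\ge0.3$.
Integrating $H-q\ge0$ and $F_3\ge0$ over $[t,1]$ shows that $\int_t^1(H-q)$ is at least the right side of \eqref{C2}.
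So we need $\int_t^1d\ge0$.

The function $d$ is non-decreasing on $[0.3,0.65]$ and non-negative on $[0.6,1]$.
Hence it changes sign at most once, from negative to positive, and it is enough to consider $t=0.3$.
For $s\ge0.3$ we have $H(s)\le0.291$.
The tangent to $m$ at $0.4$ gives $m(s)\ge0.069+0.55(s-0.3)$. Therefore
\[
\int_{0.3}^1\Big(H(s)-\frac{m(s)}y\Big)^+ds
\le\int_0^\infty\Big(0.222-\frac{0.55z}y\Big)^+dz
=\frac{0.222^2}{1.1}\,y<0.045\,y<y\,Q(1),
\]
as required.

Now let $t<0.3$.
On $[t,0.3]$ we have $q=0$ and $D(y,\cdot)\ge m\ge\alpha\ge0$, using \eqref{eq:basic} and $H\ge m$.
So \eqref{C2} at $t$ follows from \eqref{C2} at $0.3$.

\emph{Condition \eqref{C3}.}
For $t\le0.3$, it follows from $q=0$, $m\le t^2$ and $H\ge0.29$.
For $t\in[0.3,0.5]$, we have $m(t)/t^2\le m(0.3)/0.09<0.83$ and $(1-4t^2)/2\le0.32$.
Also $q(t)/t^2=0.8(-1+1.3/t-0.3/t^2)<1/3$.
The left side of \eqref{C3} is thus at most $0.94\,t^2$, while the right side is at least $4H(0.5)\,t^2>0.98\,t^2$.
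\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:frame}, \ref{lem:fixed} and~\ref{lem:verify}.

\subsection{Discretization}

The proof of Lemma~\ref{lem:fixed} does not compute the release times.
To obtain an efficient scheme, we use fractional activation functions and estimate the rates $r_e$ by simulation, as in~\cite{MM}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:catch}, each edge has a time $\bar\theta_e\ge\sqrt{x_e}/2$ such that $c_e(t)=R_e(t)^+\cdot\mathbf 1[t\ge\bar\theta_e]$ has integral $c^*$.
The same lemma shows that $\int_0^tc_e\le U_e(t)$ for all $t$.

Divide $[0,1]$ into phases of length $\delta=1/\lceil12/\varepsilon\rceil$, and construct the activation functions one phase at a time.
The value of $r_e$ at the start of a phase depends only on the earlier phases.
Estimate it by simulating the two executions in which one endpoint of $e$ is absent, independently of the real input.
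Let $\hat r_e$ be the estimate plus $3\delta$, and use
\[
f_e(t)=\min\{1,\ c_e(t)/\hat r_e\}
\]
during the phase.
These functions are admissible.
By Hoeffding's inequality and a union bound, $O(\delta^{-2}\log(n/\varepsilon))$ simulations per estimate make all estimates accurate to within $\delta$, with probability at least $1-\varepsilon/2$.

Fix an outcome of the simulations in which this happens.
By Lemma~\ref{lem:frame}, every $p_u^S$ is $1$-Lipschitz, so $r_e$ is $2$-Lipschitz.
Hence $r_e(t)\le\hat r_e\le r_e(t)+6\delta$ throughout each phase.
The first inequality gives $f_er_e\le c_e$, and so $N_e\le U_e$ for every edge.
Lemma~\ref{lem:rate} now yields $c_e\le r_e\le\hat r_e$, and therefore
\[
f_er_e=c_e-\frac{c_e}{\hat r_e}(\hat r_e-r_e)\ge c_e-6\delta .
\]
Thus $N_e(1)\ge c^*-\varepsilon/2$.
Accounting for the failure probability, the scheme is $(c^*-\varepsilon)$-selectable.

The walk weights are computed by matrix multiplication, and the series for $\kappa_e$ converges factorially.
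The explicit functions $R_e$ are bounded and Lipschitz with absolute constants.
So in polynomial time we can compute a non-negative rational step function below $c_e$ whose integral is at least $c^*-\varepsilon$.
The argument above applies equally to this function, and rescaling $\varepsilon$ completes the proof.
\end{proof}

\section{Conclusions and Discussions}

We have shown that the optimal selectability for matchings under random-order vertex arrivals is $(1+\e^{-2})/2$ on general graphs, the same as on bipartite graphs.
One release time per edge is enough to attain it.

Two questions remain.
The first is whether delay can also compensate for odd cycles under edge arrivals.
There both endpoints of an edge may already be matched, so one must control their joint distribution, whereas our analysis needs only single-vertex probabilities.
The second is whether the ratios in Corollary~\ref{cor:apps} can be improved.
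By the upper bound of~\cite{Fu}, this requires more than a black-box use of contention resolution in this model.
Giving an arriving vertex a second choice, as in~\cite{Yan,FQWZ}, is a natural candidate.

\begin{thebibliography}{99}\small
\bibitem{CHLT} Z.~Chen, Z.~Huang, D.~Li and Z.~G.~Tang. Prophet secretary and matching: the significance of the largest item. \emph{SODA}, 2025.
\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G.~Tang. Prophet matching with general arrivals. \emph{Mathematics of Operations Research}, 2022.
\bibitem{FSZ} M.~Feldman, O.~Svensson and R.~Zenklusen. Online contention resolution schemes. \emph{SODA}, 2016.
\bibitem{FQWZ} Y.~Feng, G.~Qiu, X.~Wu and S.~Zhou. Improved competitive ratio for edge-weighted online stochastic matching. \emph{WINE}, 2023.
\bibitem{Fu} H.~Fu, Z.~G.~Tang, H.~Wu, J.~Wu and Q.~Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. \emph{ICALP}, 2021.
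\bibitem{LS} E.~Lee and S.~Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. \emph{ESA}, 2018.
\bibitem{MM} C.~MacRury and W.~Ma. Random-order contention resolution via continuous induction: tightness for bipartite matching under vertex arrivals. \emph{STOC}, 2024. arXiv:2310.10101.
\bibitem{MMG} C.~MacRury, W.~Ma and N.~Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. \emph{SODA}, 2023.
\bibitem{PT} B.~Peng and Z.~G.~Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\bibitem{Yan} S.~Yan. Edge-weighted online stochastic matching: beating $1-1/\e$. \emph{SODA}, 2024.
\end{thebibliography}

\end{document}
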